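\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\calB}{\mathcal B}
\newcommand{\calP}{\mathcal P}
\newcommand{\calD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Sharp growth of Bloch functions]{Sharp growth of Bloch functions in every dimension and for every radial weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every bounded strictly pseudoconvex domain $\Omega\subset\C^d$ with $C^2$ boundary carries Bloch functions $f_1,\dots,f_{d+1}$ with
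$$
|f_1(z)|^2+\dots+|f_{d+1}(z)|^2=\log\frac1{\operatorname{dist}(z,\partial\Omega)}+O(1).
$$
Fewer functions never suffice, and on the ball the error cannot be made $o(1)$. For an arbitrary radial weight on the ball, we determine the maximal joint growth in the weighted Bloch space and attain it with $d+1$ functions. These results sharpen and extend a theorem of Hu, Xiao and Zhou for the disc. We also answer a question of Abakumov and Doubtsov: the optimal number of test functions for the growth spaces on the ball is $d+1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\B$ be the unit ball of $\C^d$, $d\ge1$, and let $\Sp$ be the unit sphere, with normalized surface measure $\sigma$. We write $\D$ for the unit disc. For a bounded domain $\Omega\subset\C^d$ put $\delta(z):=\operatorname{dist}(z,\partial\Omega)$. The Bloch space $\calB(\Omega)$ is the set of holomorphic $f$ for which $\delta|\nabla f|$ is bounded. A \emph{weight} is a nondecreasing function $w:[0,1)\to(0,\infty)$, and $\calB_w$ is the set of holomorphic $f$ on $\B$ with $|\nabla f(z)|\lesssim w(|z|)$.

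Hu, Xiao and Zhou \cite{HXZ} recently settled a problem of Girela, Pel\'aez, P\'erez-Gonz\'alez and R\"atty\"a \cite{GPPR} by constructing $f_1,f_2\in\calB(\D)$ with
\begin{equation}\label{eq:HXZ}
|f_1(z)|+|f_2(z)|\ge\Big(\log\frac1{1-|z|}\Big)^{1/2},\qquad z\in\D.
\end{equation}
Our \emph{goal} is to answer the general form of this problem.

\begin{ques}\label{ques}
In dimension $d$, how fast can $|f_1|+\dots+|f_N|$ tend to infinity, uniformly at the boundary, if the $f_j$ are Bloch or weighted Bloch functions? What is the least $N$ for which this rate is attained?
\end{ques}

We begin with two standard obstructions. Call $w$ \emph{log-convex} if $\log w(e^x)$ is convex for $x<0$. By the three circles theorem, $\calB_w$ does not change when $w$ is replaced by the largest log-convex weight below it. So it is no restriction to assume that $w$ is log-convex. Put
$$
W(r):=\Big(1+\int_0^r(r-s)w(s)^2\,ds\Big)^{1/2}.
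$$
A change of variables gives
\begin{equation}\label{eq:W}
W(e^x)^2\simeq1+\int_{-1}^x(x-t)w(e^t)^2\,dt,\qquad -1\le x<0.
\end{equation}
For $f\in\calB_w$, the homogeneous expansion shows that $I(x):=\int_\Sp|f(e^x\zeta)|^2d\sigma(\zeta)$ satisfies $I''(x)\le4\int_\Sp|\nabla f(e^x\zeta)|^2d\sigma(\zeta)\lesssim w(e^x)^2$. Hence $I(x)\lesssim W(e^x)^2$. Consequently, \emph{every radial minorant of $|f_1|+\dots+|f_N|$ with $f_j\in\calB_w$ is $\lesssim W$.}

Secondly, \emph{if $f_1,\dots,f_N$ are holomorphic on a bounded domain $\Omega\subset\C^d$ and $\sum|f_j|\to\infty$ at $\partial\Omega$, then $N\ge d+1$.} Otherwise, after adding zero components, we would have a proper holomorphic map $\Omega\to\C^d$. Such a map is a finite branched covering \cite[Section 15.1]{Rudin}. The elementary symmetric functions of $z_1$ on its fibres would be bounded and entire, hence constant. Then $z_1$ would take only finitely many values on $\Omega$, which is absurd.

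Our two main theorems show that there are no other obstructions. In the unweighted case we obtain an asymptotic formula.

\begin{thm}\label{thmA}
Let $\Omega\subset\C^d$, $d\ge1$, be a bounded strictly pseudoconvex domain with $C^2$ boundary. There are $f_1,\dots,f_{d+1}\in\calB(\Omega)$ such that
\begin{equation}\label{eq:A}
|f_1(z)|^2+\dots+|f_{d+1}(z)|^2=\log\frac1{\delta(z)}+O(1),\qquad z\in\Omega.
\end{equation}
For $\Omega=\B$, no finite family of holomorphic functions satisfies \eqref{eq:A} with an error that has a limit as $|z|\to1$.
\end{thm}

\begin{thm}\label{thmB}
For every $d\ge1$ and every log-convex weight $w$, there are $f_1,\dots,f_{d+1}\in\calB_w$ such that
$$
|f_1(z)|+\dots+|f_{d+1}(z)|\simeq W(|z|),\qquad z\in\B.
$$
\end{thm}

The rate $W$ is thus always optimal, and so is the number $d+1$ whenever $W$ is unbounded. For $w(r)=1/(1-r)$ we have $W(r)^2=1-r+\log\frac1{1-r}$, and the case $d=1$ is \eqref{eq:HXZ}. Theorem~\ref{thmA} also sharpens the estimates proved in \cite{HXZ}, which give \eqref{eq:A} on $\D$ with an error of order $(\log(e/\delta))^{1/2}$.

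Estimates of this kind were first studied for growth spaces, where $|f|$ rather than $|\nabla f|$ is bounded by $w$; see Ramey and Ullrich \cite{RU} and Abakumov and Doubtsov \cite{AD12,AD15}. It is proved in \cite{AD15} that every unbounded log-convex weight on $\B$ is comparable to a finite sum of moduli of holomorphic functions, with two terms if $d=1$. That paper asks for the optimal number of terms when $d\ge2$. Our method gives the answer.

\begin{thm}\label{thmC}
For every unbounded log-convex weight $w$, there are holomorphic functions $f_1,\dots,f_{d+1}$ on $\B$ with $|f_1(z)|+\dots+|f_{d+1}(z)|\simeq w(|z|)$. The number $d+1$ is the least possible.
\end{thm}

Apart from \cite{HXZ}, the closest predecessor of Theorem~\ref{thmB} is due to Doubtsov \cite{Dou}. He considers $w(r)=\omega(1-r)/(1-r)$, where $\omega$ increases and $\omega(t)/t^{1-\eps}$ decreases for some $\eps>0$. In that case $W(r)^2\simeq1+\int_{1-r}^1\omega(t)^2dt/t$. He shows that this rate bounds the integral means and is attained on average over an infinite family of random lacunary series. Theorem~\ref{thmB} replaces this family by $d+1$ functions and removes the assumptions on the weight.

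As in \cite{HXZ}, we build a vector-valued map by adding increments that are orthogonal, in our case approximately, to the current sum. Sums of peak functions with such coefficients appear earlier in the constructions of proper maps into balls by L{\o}w \cite{Low}, Forstneri\v c \cite{For} and, in codimension one, Dor \cite{Dor}. The reciprocal polynomials of \cite{HXZ} are not available for $d\ge2$. We use instead a quantitative transversality statement in the spirit of Donaldson \cite{Don}, which we derive from the Lov\'asz local lemma. It rests on the fact that a complex hyperplane in $\C^{d+1}$ has real dimension $2d$, one more than the boundary. The bounded error in \eqref{eq:A} is obtained by switching the increments off where the sum is ahead of its target.

Section~\ref{sec2} contains the transversality lemma, and Section~\ref{sec3} the proof of Theorem~\ref{thmA}. In Section~\ref{sec4} we construct polynomial building blocks and prove Theorem~\ref{thmC}. Theorem~\ref{thmB} is proved in Section~\ref{sec5}.

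The notation $a\lesssim b$ means $a\le Cb$ with $C$ independent of the variables and indices, and $a\simeq b$ means $a\lesssim b\lesssim a$. Euclidean norms are denoted by $|\cdot|$.

\section{Vector-valued sums of peak functions}\label{sec2}

\subsection{Peak systems}

For $u\in\C^{d+1}\setminus\{0\}$, let $\Pi_u$ be the orthogonal projection onto $u^\perp$. Both $\|\Pi_u-\Pi_{u'}\|$ and $|\Pi_uu'|/|u'|$ equal the sine of the angle between the lines $\C u$ and $\C u'$. Therefore
\begin{equation}\label{eq:sine}
\|\Pi_u-\Pi_{u'}\|=\frac{|\Pi_uu'|}{|u'|}=\min_{t\in\C}\frac{|u+tu'|}{|u|}.
\end{equation}

A \emph{peak system} with constant $C_*$ on a compact space $X$ consists of a continuous function $\varrho:X\times X\to[0,\infty)$ vanishing exactly on the diagonal, a finite measure $\mu$, and functions $\phi_\eta:X\to\C$, $\eta\in X$, such that:
\begin{enumerate}
\item[(P1)] $\varrho(\zeta,\eta)\le C_*(\varrho(\xi,\zeta)+\varrho(\xi,\eta))$ for all $\xi,\zeta,\eta$;
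\item[(P2)] $\mu\{\zeta:\varrho(\zeta,\eta)\le t\}$ is at most $C_*t^{2d-1}$ for $t>0$, and at least $t^{2d-1}/C_*$ for $0<t\le1$;
\item[(P3)] $1-C_*\varrho(\zeta,\eta)\le|\phi_\eta(\zeta)|\le C_*(1+\varrho(\zeta,\eta))^{-4d}$.
\end{enumerate}
Taking $\xi=\eta$ in (P1) gives $\varrho(\zeta,\eta)\simeq\varrho(\eta,\zeta)$. We write $\Lip g$ for the Lipschitz constant of $g$ with respect to $\varrho$. In this section, implied constants depend only on $d$ and $C_*$.

For $0<s\le1$, an \emph{$s$-net} is a maximal set whose distinct points satisfy $\varrho\ge s$. Every point of $X$ is at distance $\lesssim s$ from an $s$-net. By (P1) and (P2), a ball of radius $t\ge s$ contains $\lesssim(t/s)^{2d-1}$ of its points.

In each peak system we fix an $s_0$-net $\{\zeta_i\}$ and put $\phi_i:=\phi_{\zeta_i}$. Here $s_0=s_0(C_*)$ is so small that every $\zeta\in X$ admits an index $i$ with $\varrho(\zeta,\zeta_i)\le1$ and $|\phi_i(\zeta)|\ge1/2$. Summation over dyadic shells gives
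\begin{equation}\label{eq:shell}
\sum_{i:\ \varrho(\zeta,\zeta_i)\ge t}(1+\varrho(\zeta,\zeta_i))^{1-4d}\lesssim(1+t)^{-2d},\qquad t\ge0.
\end{equation}
A family $v=(v_i)$ in $\C^{d+1}$ is \emph{admissible} if all $|v_i|\le1$. We then put $H_v:=\sum_iv_i\phi_i$, so that $|H_v|\lesssim1$.

\subsection{Choice of the coefficients}

\begin{lem}\label{lem:select}
Let $\Lambda\ge1$, $U:X\to\C^{d+1}\setminus\{0\}$ and $P:X\to\C^{d+1}$. Suppose that $g_v:=|\Pi_U(P+H_v)|$ satisfies $\Lip g_v\le\Lambda$ for every admissible $v$. Then $g_v\ge c$ on $X$ for some admissible $v$, where $c\in(0,1]$ depends only on $d$, $C_*$ and $\Lambda$.
\end{lem}

\begin{proof}
We use the Lov\'asz local lemma \cite[Corollary 5.1.2]{AS}. It states that if each of finitely many events has probability at most $p$ and is mutually independent of all but at most $D$ of the others, and if $ep(D+1)\le1$, then with positive probability none of them occurs.

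Let $R\ge1$, put $s:=R^{-2d}$, and let $Y$ be an $s$-net. For $\xi\in Y$ define $\tilde g_v(\xi)$ like $g_v(\xi)$, but keeping only the terms of $H_v$ with $\varrho(\xi,\zeta_i)\le R$. By \eqref{eq:shell}, $|g_v(\xi)-\tilde g_v(\xi)|\lesssim s$. Hence there is $C=C(d,C_*)$ such that
$$
\inf_Xg_v\ge\min_Y\tilde g_v-C\Lambda s
$$
for every admissible $v$.

Choose the $v_i$ independently and uniformly in the unit ball of $\C^{d+1}$. For $\xi\in Y$ let $A_\xi$ be the event $\tilde g_v(\xi)\le2C\Lambda s$. One of the indices kept in $\tilde g_v(\xi)$ satisfies $|\phi_i(\xi)|\ge1/2$. Once the other coefficients are fixed, $A_\xi$ confines $\Pi_{U(\xi)}v_i$ to a ball of radius $4C\Lambda s$ in a space of real dimension $2d$. So $A_\xi$ has probability $\lesssim(\Lambda s)^{2d}$.

The events $A_\xi$ and $A_{\xi'}$ involve a common $v_i$ only if $\varrho(\xi,\xi')\lesssim R$. For given $\xi$, this happens for $\lesssim(R/s)^{2d-1}$ points $\xi'\in Y$. Since
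$$
(\Lambda s)^{2d}(R/s)^{2d-1}=\Lambda^{2d}/R,
$$
the local lemma applies for some $R=R(d,C_*,\Lambda)$. If no $A_\xi$ occurs, then $g_v\ge C\Lambda s$ on $X$.
\end{proof}

The coefficients can then be made orthogonal to $U$ at a small cost.

\begin{lem}\label{lem:project}
Let $v$ be admissible, $U:X\to\C^{d+1}\setminus\{0\}$ and $\chi:X\to[0,1]$. Then $G:=\sum_i\chi(\zeta_i)(\Pi_{U(\zeta_i)}v_i)\phi_i$ satisfies
$$
|G-\chi\,\Pi_UH_v|\lesssim\Lip\chi+\Lip\Pi_U,\qquad|\langle G,U\rangle|\lesssim\Lip U.
$$
\end{lem}

\begin{proof}
By \eqref{eq:shell}, $\sum_i\varrho(\zeta,\zeta_i)|\phi_i(\zeta)|\lesssim1$. This gives the first bound term by term. It also gives the second, because $|\langle G(\zeta),U(\zeta)\rangle|\le\sum_i|\phi_i(\zeta)|\,|U(\zeta)-U(\zeta_i)|$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec3}

In Steps I and II, implied constants depend only on $\Omega$.

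\subsection{Step I: Peak functions on $\Omega$}

We use Forn{\ae}ss's embedding theorem \cite{Fornaess}. It provides a holomorphic embedding $\iota$ of a neighbourhood of $\overline\Omega$ into some $\C^N$ and a bounded strongly convex $C^2$ domain $\mathcal C\subset\C^N$ such that $\iota(\Omega)\subset\mathcal C$, $\iota(\partial\Omega)\subset\partial\mathcal C$, and $\iota$ is transversal to $\partial\mathcal C$. For the ball, $\iota$ is the identity. Let $\nu(\eta)$ be the outer unit normal of $\mathcal C$ at $\iota(\eta)$, and put
$$
\Phi(z,\eta):=\langle\iota(\eta)-\iota(z),\nu(\eta)\rangle.
$$
Throughout this step $z\in\overline\Omega$ and $\zeta,\eta\in\partial\Omega$. Strong convexity and transversality give
\begin{equation}\label{eq:support}
\re\Phi(z,\eta)\gtrsim|z-\eta|^2+\delta(z).
\end{equation}
Since $\nu$ is Lipschitz,
\begin{equation}\label{eq:cocycle}
|\Phi(z,\eta)-\Phi(\zeta,\eta)-\Phi(z,\zeta)|=|\langle\iota(\zeta)-\iota(z),\nu(\eta)-\nu(\zeta)\rangle|\lesssim|z-\zeta|\,|\zeta-\eta|.
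\end{equation}
For $n\ge1$ define
$$
\varrho(z,\eta):=\sqrt n\,|z-\eta|+n|\Phi(z,\eta)|,\qquad\phi_\eta(z):=(1+n\Phi(z,\eta))^{-4d},
$$
and let $\mu$ be $n^d$ times surface measure on $\partial\Omega$.

\begin{lem}\label{lem:peak}
These data form a peak system on $\partial\Omega$ whose constant is independent of $n$. Moreover,
\begin{gather}
|\phi_\eta(z)|\simeq(1+\varrho(z,\eta))^{-4d},\qquad|\nabla\phi_\eta(z)|\lesssim n|\phi_\eta(z)|,\label{eq:size}\\
|\phi_\eta(z)-\phi_\eta(\zeta)|\lesssim\varrho(z,\zeta)\,|\phi_\eta(\zeta)|\qquad\text{if }\varrho(z,\zeta)\le1,\label{eq:philip}\\
\sum_i(1+\varrho(z,\zeta_i))\,|\phi_i(z)|\lesssim(1+n\delta(z))^{-2}.\label{eq:inside}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{eq:support}, $|1+n\Phi|\simeq1+\varrho$, and clearly $|1+n\Phi|\le1+\varrho$. This gives \eqref{eq:size} and (P3). By \eqref{eq:support} and \eqref{eq:cocycle}, each of the numbers $\varrho(z,\zeta)$, $\varrho(z,\eta)$, $\varrho(\zeta,\eta)$ is at most a constant times the sum of the other two. In particular (P1) holds.

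If $\varrho(z,\zeta)\le1$, it follows that $|1+n\Phi(z,\eta)|\simeq|1+n\Phi(\zeta,\eta)|$. Also, \eqref{eq:cocycle} gives $n|\Phi(z,\eta)-\Phi(\zeta,\eta)|\lesssim\varrho(z,\zeta)(1+\varrho(\zeta,\eta))$. Together these prove \eqref{eq:philip}.

For (P2), fix $\eta$, and let $\xi\in\C^{d-1}$ be the orthogonal projection of $\zeta-\eta$ on the complex tangent space at $\eta$. By transversality, $(\im\Phi(\zeta,\eta),\xi)$ are bi-Lipschitz coordinates on a neighbourhood of $\eta$ in $\partial\Omega$, uniformly in $\eta$. In this chart, $\varrho(\zeta,\eta)\le t$ implies $|\im\Phi|\le t/n$ and $|\xi|\le t/\sqrt n$. This box has $\mu$-measure $\lesssim t^{2d-1}$. If the ball of radius $t$ leaves the chart, then $t\gtrsim n$ by \eqref{eq:support}, and $\mu(\partial\Omega)\lesssim n^d\lesssim t^{2d-1}$.

For the lower bound, \eqref{eq:cocycle} with $z=\eta$ and \eqref{eq:support} give $0\le\re\Phi(\zeta,\eta)\lesssim|\zeta-\eta|^2$. So for $t\le1$ the ball of radius $t$ contains the box $|\im\Phi|\le ct/n$, $|\xi|\le ct/\sqrt n$, with a small $c=c(\Omega)$.

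Finally, let $\zeta$ minimize $\varrho(z,\cdot)$ on $\partial\Omega$, and put $t:=\varrho(z,\zeta)\gtrsim n\delta(z)$. Then $\varrho(z,\zeta_i)\gtrsim t+\varrho(\zeta,\zeta_i)$. There are $\lesssim(1+t)^{2d-1}$ indices with $\varrho(\zeta,\zeta_i)<t$, and \eqref{eq:shell} applies to the others. Hence the sum in \eqref{eq:inside} is $\lesssim(1+t)^{-2d}$.
\end{proof}

\subsection{Step II: The recursion and its boundary values}

Let $q\ge4$ be a large number, to be fixed below. The \emph{$k$-th system} is the peak system with $n=q^k$, and $\varrho_k$ is its distance. For a function $g$ on $\overline\Omega$ put
$$
[g]_k:=\sup\Big\{\frac{|g(z)-g(\zeta)|}{\varrho_k(z,\zeta)}:\ z\in\overline\Omega,\ \zeta\in\partial\Omega,\ z\ne\zeta\Big\}.
$$

\begin{prop}\label{prop:apriori}
Let $F_0\in\C^{d+1}$ be constant. Suppose that for $k=1,\dots,k_0$ we have $F_k=F_{k-1}+G_k$, where $G_k=\sum_iu_i\phi_i$ is formed in the $k$-th system with $|u_i|\le1$ and $u_i\perp F_{k-1}(\zeta_i)$. Put $E_k:=|F_k|^2-|F_{k-1}|^2$. Then for these $k$, with constants independent of $q$ and $k_0$:
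\begin{enumerate}
\item[(i)] $|G_k|+q^{-k}|\nabla G_k|+|E_k|\lesssim(1+q^k\delta)^{-2}$ on $\overline\Omega$;
\item[(ii)] $[G_k]_k+[E_k]_k\lesssim1$;
\item[(iii)] $[F_k]_{k+1}+[\,|F_k|^2]_{k+1}\lesssim q^{-1/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
The bounds on $G_k$ follow from Lemma~\ref{lem:peak}. In (ii), pairs with $\varrho_k(z,\zeta)>1$ are covered by (i). Since $\varrho_j\le q^{(j-k)/2}\varrho_k$ for $j\le k$, summation gives the bound on $F_k$ in (iii).

Next, $E_k=|G_k|^2+2\re B$, where by orthogonality
$$
B(z):=\langle G_k(z),F_{k-1}(z)\rangle=\sum_i\phi_i(z)\langle u_i,F_{k-1}(z)-F_{k-1}(\zeta_i)\rangle.
$$
As $[F_{k-1}]_k\lesssim1$, \eqref{eq:inside} gives $|B|\lesssim(1+q^k\delta)^{-2}$. If $\varrho_k(z,\zeta)\le1$, then \eqref{eq:philip} and \eqref{eq:inside} give
$$
|B(z)-B(\zeta)|\lesssim\sum_i|\phi_i(z)-\phi_i(\zeta)|\,\varrho_k(\zeta,\zeta_i)+\sum_i|\phi_i(z)|\,\varrho_k(z,\zeta)\lesssim\varrho_k(z,\zeta).
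$$
This proves the bounds on $E_k$. Summing them gives the bound on $|F_k|^2$.
\end{proof}

By Lemma~\ref{lem:peak}, there is $\Lambda=\Lambda(\Omega)$ such that, in each of our systems, $\Lip\Pi_U\le1$ implies $\Lip|\Pi_UH_v|\le\Lambda$ for all admissible $v$. Let $c$ be the corresponding constant of Lemma~\ref{lem:select}, and put $\kappa:=c^2/2\le1/2$. Note that $\kappa$ does not depend on $q$.

\begin{alg}\label{alg1}
Start with $F_0:=(1,0,\dots,0)$, and write $D_k:=|F_k|^2-\kappa k$. Given $F_{k-1}$, work in the $k$-th system with $U:=F_{k-1}|_{\partial\Omega}$.
\begin{enumerate}
\item[$\bullet$] Choose an admissible $v$ with $|\Pi_UH_v|\ge c$ on $\partial\Omega$.
\item[$\bullet$] Put $\chi:=\min\{1,\max\{0,3-D_{k-1}\}\}$ and
$$
G_k:=\sum_i\chi(\zeta_i)(\Pi_{U(\zeta_i)}v_i)\phi_i,\qquad F_k:=F_{k-1}+G_k.
$$
\end{enumerate}
\end{alg}

\begin{prop}\label{prop:feedback}
If $q=q(\Omega)$ is large enough, then Algorithm~\ref{alg1} is well defined, and $1\le D_k\lesssim1$ on $\partial\Omega$ for all $k\ge0$.
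\end{prop}

\begin{proof}
Let $C$ be the bound for $|E_k|$ in Proposition~\ref{prop:apriori}(i). We show by induction that $1\le D_k\le3+C$ on $\partial\Omega$. We have $D_0=1$.

Assume the claim for $k-1$. Then $|U|\ge1$. By \eqref{eq:sine} and Proposition~\ref{prop:apriori}(iii), the Lipschitz constants of $U$, $\Pi_U$ and $\chi$ are $\lesssim q^{-1/2}$. So for large $q$, Lemma~\ref{lem:select} provides $v$. Enlarging $q$, independently of $k$, we get from Lemma~\ref{lem:project} that
$$
\big|E_k-\chi^2|\Pi_UH_v|^2\big|\le\kappa\qquad\text{on }\partial\Omega.
$$

Now $D_k=D_{k-1}+E_k-\kappa$. At a point where $D_{k-1}\le2$, we have $\chi=1$ and $E_k\ge\kappa$, so $D_k\ge D_{k-1}\ge1$. At any other point, $D_k\ge D_{k-1}-2\kappa\ge1$. At a point where $D_{k-1}\ge3$, we have $\chi=0$ and $E_k\le\kappa$, so $D_k\le D_{k-1}$. At any other point, $D_k\le3+C$.
\end{proof}

\subsection{Step III: Interior points and the error term}

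\begin{proof}[Proof of Theorem~\ref{thmA}]
Fix $q$ as in Proposition~\ref{prop:feedback}. By Proposition~\ref{prop:apriori}(i), the maps $F_k$ converge locally uniformly to a holomorphic map $F:\Omega\to\C^{d+1}$, and
$$
|\nabla F|\lesssim\sum_kq^k(1+q^k\delta)^{-2}\lesssim1/\delta.
$$
Thus the components of $F$ are Bloch functions.

Let $q^{-k-1}<\delta(z)\le q^{-k}$ with $k\ge0$, and let $\zeta$ be a boundary point nearest to $z$. Then $\varrho_j(z,\zeta)\lesssim q^j\delta(z)$, and Proposition~\ref{prop:apriori} gives
\begin{align*}
\big||F(z)|^2-|F_k(\zeta)|^2\big|&\le\sum_{j\le k}|E_j(z)-E_j(\zeta)|+\sum_{j>k}|E_j(z)|\\
&\lesssim\sum_{j\le k}q^j\delta(z)+\sum_{j>k}(q^j\delta(z))^{-2}\lesssim1.
\end{align*}
By Proposition~\ref{prop:feedback},
$$
|F(z)|^2=\kappa k+O(1)=\frac{\kappa}{\log q}\log\frac1{\delta(z)}+O(1).
$$
The set $\{\delta\ge1\}$ is compact, so a constant multiple of $F$ satisfies \eqref{eq:A}.

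The last assertion follows by rescaling from Calabi's observation \cite{Calabi} that the hyperbolic disc has no holomorphic isometric immersion in $\C^N$. Suppose that it fails. Restricting to a complex line, we get a holomorphic $F:\D\to\C^N$ such that $u(z):=|F(z)|^2+\log(1-|z|^2)$ has a finite limit as $|z|\to1$. Let $\varphi_j$ be automorphisms of $\D$ with $|\varphi_j(0)|\to1$. Then $u\circ\varphi_j$ tends to a constant locally uniformly. Hence
$$
|(F\circ\varphi_j)'(z)|^2-(1-|z|^2)^{-2}=\tfrac14\Delta(u\circ\varphi_j)(z)\longrightarrow0
$$
in the sense of distributions. In particular, the maps $(F\circ\varphi_j)'$ are bounded in $L^2_{\rm loc}$. A subsequence converges locally uniformly to a map $\sum_kh_kz^k$ with
$$
\Big|\sum_kh_kz^k\Big|^2=(1-|z|^2)^{-2}=\sum_k(k+1)|z|^{2k}.
$$
Comparing coefficients, we find that $h_0,h_1,\dots$ are nonzero and pairwise orthogonal. This is impossible in $\C^N$.
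\end{proof}

\section{Polynomial maps and log-convex weights}\label{sec4}

\subsection{Polynomial peak systems}

In this subsection, implied constants depend only on $d$. The \emph{spectrum} of a polynomial map $H:\C^d\to\C^{d+1}$ is the set of degrees of its nonzero homogeneous components. We put $\|H\|:=\max_\Sp|H|$. For $\zeta,\eta\in\Sp$ we write $\lambda=\langle\zeta,\eta\rangle=|\lambda|e^{i\theta}$ with $|\theta|\le\pi$, so that
\begin{equation}\label{eq:theta}
|\theta|/\pi\le|1-\lambda|\le|\theta|+1-|\lambda|^2.
\end{equation}
We need the following forms of Bernstein's inequality.

\begin{lem}\label{lem:bern}
Let $H$ have spectrum in $[n-\ell,n]$, where $0\le\ell\le n$ are integers and $n\ge1$. For real $x$, put $x_-:=\max\{-x,0\}$. Then $|\nabla H|\lesssim n\|H\|$ on $\Sp$, and
\begin{gather}
|H(e^x\zeta)|\le e^{nx+\ell x_-}\|H\|,\qquad|H(e^x\zeta)-e^{nx}H(\zeta)|\le\ell|x|\,e^{nx+\ell x_-}\|H\|,\label{eq:radial}\\
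|H(\zeta)-e^{in\theta}H(\eta)|\lesssim\big(\sqrt{n(1-|\lambda|^2)}+\ell|1-\lambda|\big)\|H\|,\label{eq:tang}\\
|H(\zeta)-H(\eta)|\lesssim\big(\sqrt{n(1-|\lambda|^2)}+n|1-\lambda|\big)\|H\|.\label{eq:tang2}
\end{gather}
\end{lem}

\begin{proof}
The polynomial $p(t):=t^nH(\zeta/t)$ has degree at most $\ell$ and is bounded by $\|H\|$ on the unit circle. Apply Bernstein's inequality and the maximum principle to its inner products with unit vectors. This gives
$$
|p(t)|\le\max\{1,|t|\}^\ell\|H\|,\qquad|tp'(t)|\le\ell\max\{1,|t|\}^\ell\|H\|.
$$
These bounds imply \eqref{eq:radial}, and the gradient bound then follows from Cauchy's estimate on balls of radius $1/n$. With $\eta$ in place of $\zeta$, they also give $|H(e^{i\theta}\eta)-e^{in\theta}H(\eta)|\le\ell|\theta|\,\|H\|$.

The points $e^{i\theta}\eta$ and $\zeta$ are joined by an arc of a great circle of length $\arccos|\lambda|\lesssim\sqrt{1-|\lambda|^2}$. At each point $\xi$ of this arc, the unit tangent $\xi'$ satisfies $\langle\xi',\xi\rangle=0$. For complex $|t|\le n^{-1/2}$ we thus have $|H(\xi+t\xi')|\le(1+1/n)^{n/2}\|H\|$. So the derivative of $H$ along the arc is $\lesssim\sqrt n\,\|H\|$. With \eqref{eq:theta}, this proves \eqref{eq:tang}, and \eqref{eq:tang2} follows.
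\end{proof}

Let $n,m\ge1$ be integers with $\ell:=4d(m-1)\le n/2$; in particular $m\le n$. Define $\calP(n,m)$ by $X:=\Sp$, $\mu:=mn^{d-1}\sigma$ and
$$
\varrho(\zeta,\eta):=\sqrt{n(1-|\lambda|^2)}+m|1-\lambda|,\qquad\phi_\eta(\zeta):=\lambda^{n-\ell}\Big(\frac{1+\lambda+\dots+\lambda^{m-1}}m\Big)^{4d}.
$$
Each $\phi_\eta$ is a polynomial with spectrum in $[n-\ell,n]$.

\begin{lem}\label{lem:poly}
$\calP(n,m)$ is a peak system whose constant depends only on $d$. Moreover, let $\Lambda\ge1$, let $P$ be homogeneous of degree $n$ or zero, with $\|P\|\le\Lambda$, and let $U:\Sp\to\C^{d+1}\setminus\{0\}$ satisfy $\Lip\Pi_U\le\Lambda$. Then there is an admissible $v$ with
$$
\|H_v\|\le1/\Lambda\qquad\text{and}\qquad|\Pi_U(P+H_v)|\ge c(\Lambda)\quad\text{on }\Sp,
$$
where $c(\Lambda)>0$ depends only on $d$ and $\Lambda$.
\end{lem}

\begin{proof}
The function $\sqrt{1-|\lambda|^2}$ satisfies the triangle inequality, being the distance between the projections onto $\C\zeta$ and $\C\eta$. So does $|1-\lambda|^{1/2}$, by \cite[Proposition 5.1.2]{Rudin}. This gives (P1).

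For fixed $\eta$, the angle $\theta$ is uniformly distributed and independent of $|\lambda|$, and $\sigma\{1-|\lambda|^2\le s\}=s^{d-1}$ for $0<s\le1$. By \eqref{eq:theta}, the ball of radius $t$ lies in the set $\{1-|\lambda|^2\le t^2/n,\ |\theta|\le\pi t/m\}$. For $t\le1$ it contains the set $\{1-|\lambda|^2\le t^2/(9n),\ |\theta|\le t/(3m)\}$. This gives (P2).

The upper bound in (P3) follows from
$$
|\phi_\eta(\zeta)|\le e^{-n(1-|\lambda|^2)/4}\min\Big\{1,\frac2{m|1-\lambda|}\Big\}^{4d}.
$$
The lower bound follows from \eqref{eq:tang} and $\phi_\eta(\eta)=1$.

Finally, let $C=C(d)\ge1$ bound $\|H_v\|$ for admissible $v$. By \eqref{eq:tang}, the function $|\Pi_U(C\Lambda P+H_v)|$ has Lipschitz constant $\lesssim\Lambda^3$. Apply Lemma~\ref{lem:select} to $C\Lambda P$, and divide the resulting coefficients by $C\Lambda$.
\end{proof}

The next proposition refines the homogeneous polynomials of Ryll and Wojtaszczyk \cite{RW} and Aleksandrov \cite{Al}.

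\begin{prop}\label{prop:hom}
There is $c_0=c_0(d)\in(0,1]$ with the following property. For any integers $1\le n_1<n_2<\cdots$, there are homogeneous polynomial maps $P_k:\C^d\to\C^{d+1}$ of degree $n_k$ such that $\|P_k\|\le1$ and
\begin{equation}\label{eq:indep}
|sP_k+tP_{k+1}|\ge c_0(|s|+|t|)\quad\text{on }\Sp,\qquad s,t\in\C,\ k\ge1.
\end{equation}
\end{prop}

\begin{proof}
In $\calP(n_k,1)$, the maps $H_v$ are homogeneous of degree $n_k$. Apply Lemma~\ref{lem:poly} with $P=0$ and constant $U$, and rescale. We get homogeneous maps $Q_k$ of degree $n_k$ with $2\le|Q_k|\le C$ on $\Sp$, where $C=C(d)$.

Put $P_1:=Q_1$, and suppose that $1\le|P_k|\le C+1$ on $\Sp$. By \eqref{eq:sine} and \eqref{eq:tang} with $\ell=0$, we have $\Lip\Pi_{P_k}\le\Lambda$ in $\calP(n_{k+1},1)$, for some $\Lambda=\Lambda(d)\ge C$. Lemma~\ref{lem:poly} gives $P_{k+1}:=Q_{k+1}+H_v$ with
$$
1\le|P_{k+1}|\le C+1,\qquad|\Pi_{P_k}P_{k+1}|\ge c(\Lambda)\qquad\text{on }\Sp.
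$$
So the induction continues, and the angle between $\C P_k(\zeta)$ and $\C P_{k+1}(\zeta)$ is bounded below in terms of $d$. It remains to divide all the $P_k$ by $C+1$.
\end{proof}

\subsection{Separated sequences and the proof of Theorem \ref{thmC}}

From now on $x=\log|z|<0$. An inequality between a map and a function of $x$ is understood to hold at all $z$ with $|z|=e^x$.

Let $M\ge2$ and $\eps:=M^{-2}$. Given integers $1\le n_1<n_2<\cdots$ and numbers $a_k>0$, put
$$
\tau_k(x):=a_ke^{n_kx},\qquad\beta_k:=\tau_k'=n_k\tau_k,\qquad S_k:=\Big(\sum_{j\le k}\tau_j^2\Big)^{1/2},\qquad S:=\lim_kS_k.
$$
Define $p_k$ by $\beta_{k+1}(p_k)=\eps\beta_k(p_k)$, and set $p_0:=-\infty$, $n_0:=0$, $S_0:=0$. We call $(\tau_k)$ \emph{separated} if $p_k$ increases to $0$ and $\beta_k(p_{k+1})\le\eps\beta_{k+1}(p_{k+1})$ for all $k\ge1$. Since $\beta_{k+1}/\beta_k$ is increasing, we then have
\begin{equation}\label{eq:sep}
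\beta_{k+1}\le\eps\beta_k\quad\text{for }x\le p_k,\qquad\beta_k\le\eps\beta_{k+1}\quad\text{for }x\ge p_{k+1}.
\end{equation}
In particular, $S\le2S_k$ for $x\le p_k$.

The following lemma is the tangent line construction of \cite[Section 2]{AD15}. We include the proof in the form that we need.

\begin{lem}\label{lem:tangent}
For every unbounded log-convex weight $w$ and every $M\ge2$, there is a separated sequence with $\sum_k\beta_k(x)\simeq\max_k\beta_k(x)\simeq w(e^x)$ on $[-1,0)$.
\end{lem}

\begin{proof}
Put $V(x):=\log w(e^x)$, $L:=1+\log(1/\eps)$ and $x_1:=-1$. Given $x_k<0$, the quotient $(V(x)-V(x_k)+L)/(x-x_k)$ attains a positive minimum at some $t_k\in(x_k,0)$. Let $\psi_k$ be the affine function with this minimum as its slope and with $\psi_k(x_k)=V(x_k)-L$. Then $\psi_k\le V$, with equality at $t_k$. Define $x_{k+1}\in(t_k,0)$ by $\psi_k(x_{k+1})=V(x_{k+1})-L$. Since $V(x_{k+1})\ge V(x_k)+L$, we have $x_k\to0$.

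By convexity, $\psi_k\ge V-L$ on $[x_k,x_{k+1}]$ and $\psi_k\le V-L$ elsewhere. Hence $\psi_j(t_k)\le\psi_k(t_k)-L$ for $j\ne k$. Round the slope of $\psi_k$ up to an integer $n_k$, and put $\beta_k(x):=e^{\psi_k(0)+n_kx}$. On $[-1,0)$ we have $\psi_k-1\le\log\beta_k\le\psi_k$. Therefore $\max_k\beta_k\simeq e^V$, and $\beta_j(t_k)\le\eps\beta_k(t_k)$ for $j\ne k$.

It follows that $n_k<n_{k+1}$, that $t_k\le p_k<t_{k+1}$, and that the sequence is separated. Finally, \eqref{eq:sep} gives $\sum_k\beta_k\le4\max_k\beta_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Apply Lemma~\ref{lem:tangent} with $\eps\le c_0/4$, take the maps $P_k$ from Proposition~\ref{prop:hom}, and put $F:=\sum_kn_ka_kP_k$. Then $|F|\le\sum_k\beta_k$. By \eqref{eq:indep} and \eqref{eq:sep},
$$
|F|\ge(c_0-2\eps)(\beta_k+\beta_{k+1})\qquad\text{for }p_k\le x\le p_{k+1}.
$$
For $k=1$ this also holds when $x\le p_1$. Thus $|F(z)|\simeq w(|z|)$ for $|z|\ge1/e$.

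We remove the zeros as in \cite[Lemma 3.4]{HXZ}. The set $F(\B)$ has measure zero in $\C^{d+1}$, so there is $b\notin F(\B)$ with $|b|\le\frac12\inf_{|z|\ge1/e}|F(z)|$. By compactness, $|F(z)-b|\simeq w(|z|)$ on all of $\B$. The minimality of $d+1$ was shown in the introduction.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{sec5}

If $W$ is bounded, a nonzero constant map suffices. We therefore assume that $W$, and hence $w$, is unbounded. We shall construct $F=\sum_kG_k$ with $G_k$ of degree at most $n_k$ and of size about $\tau_k$. A general weight may alternate between slow and rapid growth, so two kinds of increments are needed. An increment that overtakes the preceding sum will be nearly homogeneous and transversal to that sum. Every other increment will be nearly orthogonal to it.

We fix the following constants, which depend only on $d$:
$$
c_1:=\min\{c_0,c(2/c_0)\},\qquad C_0:=2e^{4d},\qquad\gamma:=c_1^2/128,\qquad K:=2C_0^2/\gamma.
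$$
Here $c(\cdot)$ comes from Lemma~\ref{lem:poly}. Note that $2C_0/K\le c_0/4$.

An index $k$ of a separated sequence is \emph{dominant} if $\tau_k(p_k)\ge KS_{k-1}(p_k)$. Since $S_{k-1}/\tau_k$ is nonincreasing, we then have $\tau_k\ge KS_{k-1}$ for all $x\ge p_k$. The index $1$ is dominant.

\subsection{Step I: Thinning the sequence}

\begin{lem}\label{lem:thin}
For every $M\ge2K$, there is a separated sequence such that:
\begin{enumerate}
\item[(i)] $\sum_k\beta_k(x)\lesssim w(e^x)$ and $S(x)\simeq W(e^x)$ on $[-1,0)$;
\item[(ii)] for $k\ge2$, either $n_k\ge Mn_{k-1}$, or both $k-1$ and $k$ are dominant.
\end{enumerate}
\end{lem}

\begin{proof}
The sequence of Lemma~\ref{lem:tangent} satisfies (i), by \eqref{eq:W} and because $(S^2)''=4\sum_k\beta_k^2\simeq w(e^x)^2$. We delete from it the set $\calD$ of nondominant indices $j$ with $n_{j+1}<Mn_j$. For $j\in\calD$,
\begin{equation}\label{eq:deleted}
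\tau_j\le M^3\tau_{j+1}\quad\text{for }x\ge p_j,\qquad\tau_j\le M^{-1}\tau_{j+1}\quad\text{for }x\ge p_{j+1}.
\end{equation}
Define $S_k^*$ like $S_k$, omitting the indices in $\calD$. If $k\in\calD$, then at $p_k$ we have
$$
S_{k-1}^2-(S_{k-1}^*)^2\le M^{-2}S_k^2\le M^{-2}(1+K^2)S_{k-1}^2\le\tfrac12S_{k-1}^2.
$$
So $\tau_k\le2KS_{k-1}^*$ at $p_k$, and hence for all $x\le p_k$. It follows that $\tau_k\le2KS_k^*$ for $x\le p_k$, whether or not $k\in\calD$.

Now let $p_{k-1}\le x\le p_k$. By \eqref{eq:deleted}, we have $\tau_{k-1}\le2KM^3S_k^*$ if $k\ge2$, and the deleted indices $j\le k-2$ contribute at most $M^{-2}S_k^2$ to $S_k^2$. Thus $S\le2S_k\lesssim S_k^*$. So the deletion preserves (i). Infinitely many indices remain, since $W$ is unbounded.

If $k<k'$ are consecutive remaining indices, then by \eqref{eq:sep} the solution of $\beta_{k'}=\eps\beta_k$ lies in $[p_k,p_{k'})$. Hence the new sequence is separated, and dominant indices stay dominant. After renumbering, every nondominant index $j$ therefore satisfies $n_{j+1}\ge Mn_j$.

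To finish the proof of (ii), suppose that $k-1$ is dominant and $k$ is not. At $p_k$ we have
$$
\tau_k<KS_{k-1}\le2K\tau_{k-1}\le2K\eps\,\frac{n_k}{n_{k-1}}\,\tau_k.
$$
Hence $n_k/n_{k-1}\ge M^2/(2K)\ge M$.
\end{proof}

\subsection{Step II: The weighted recursion}

Take the sequence of Lemma~\ref{lem:thin} and the corresponding maps $P_k$ of Proposition~\ref{prop:hom}. In this step, implied constants depend only on $d$. We write $o(1)$ for a quantity bounded by a function of $d$ and $M$ alone that tends to $0$ as $M\to\infty$.

\begin{alg}\label{alg2}
Put $F_0:=0$ and $F_k:=F_{k-1}+G_k$, where $G_k$ is defined as follows.
\begin{enumerate}
\item[(A)] If $k=1$, or if $k-1$ and $k$ are both dominant, put $G_k:=a_kP_k$.
\item[(B)] Otherwise, let $y$ be the largest point of $(p_{k-1},p_k]$ at which $\tau_k\le KS_{k-1}$. Put
$$
h:=y-p_{k-1},\qquad m:=\lceil1/h\rceil,\qquad U(z):=F_{k-1}(e^yz).
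$$
Apply Lemma~\ref{lem:poly} in $\calP(n_k,m)$ with $\Lambda=2/c_0$, taking $P=P_k$ if $k$ is dominant and $P=0$ if it is not. With the resulting $v$, put
$$
Q:=\begin{cases}P_k+H_v&\text{if $k$ is dominant},\\ \sum_i(\Pi_{U(\zeta_i)}v_i)\phi_i&\text{otherwise},\end{cases}\qquad G_k(z):=\tau_k(y)\,Q(e^{-y}z).
$$
\end{enumerate}
\end{alg}

The point $y$ exists because $\tau_k(p_{k-1})<\tau_{k-1}(p_{k-1})$. If $k$ is dominant, then $\tau_k(y)=KS_{k-1}(y)$. If it is not, then $y=p_k$.

Put $T_k:=\sum_{j\le k}2^{j-k}\tau_j$. Using $2\tau_i\tau_j\le\tau_i^2+\tau_j^2$ for the second bound, we have
\begin{equation}\label{eq:T}
T_k\le2S_k,\qquad\sum_{j\le k}\tau_jT_j\le2S_k^2.
\end{equation}

\begin{prop}\label{prop:main}
There is $c_2=c_2(d)>0$ such that, for all sufficiently large $M$, Algorithm~\ref{alg2} is well defined and the following hold for every $k\ge1$.
\begin{enumerate}
\item[(i)] $G_k$ has spectrum in $[n_{k-1},n_k]$, and $|G_k|\le C_0\tau_k$ for $x\ge p_{k-1}$.
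\item[(ii)] If $k$ is dominant, then $|G_k-a_kP_k|\le c_0\tau_k/2$ for $x\ge p_k$. Otherwise, $|G_k|\ge c_1\tau_k/4$ for $p_k\le x\le p_k+1/n_k$.
\item[(iii)] $|\langle G_k,F_{k-1}\rangle|\le\gamma\tau_kT_k$ for $x\ge p_k$.
\item[(iv)] $|F_k|\le2C_0S_k$ for $x\ge p_k$, and $|F_k|\ge c_1S_k/8$ for $x=p_k$.
\item[(v)] $|F_k|\ge c_2S_k$ for $p_{k-1}\le x\le p_k$.
\end{enumerate}
\end{prop}

\begin{proof}
We assume (i)--(iv) for all indices smaller than $k$. Every requirement on $M$ below is independent of $k$.

\smallskip
\noindent\emph{Case (B) is well defined.}
Here $n_k\ge Mn_{k-1}$. For $x\ge y$ put $u:=\log(\beta_k(x)/\beta_{k-1}(x))$. Then $u\ge\log M$. Indeed, if $k$ is not dominant this follows from \eqref{eq:sep}, and if $k$ is dominant it follows from $\tau_k(y)\ge\tau_{k-1}(y)$. By the definition of $p_{k-1}$,
$$
(n_k-n_{k-1})(x-p_{k-1})=u+2\log M\in[2\log M,\,3u].
$$
The lower bound at $x=y$ shows that $\ell=4d(m-1)$ satisfies
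\begin{equation}\label{eq:ell}
\ell\le4d/h=o(1)\,n_k.
\end{equation}
So $\calP(n_k,m)$ is defined. The upper bound and \eqref{eq:sep} give
\begin{equation}\label{eq:key}
(x-p_{k-1})\sum_{j<k}\beta_j(x)\le\frac{6u}{n_k}\cdot2\beta_{k-1}(x)=12ue^{-u}\tau_k(x)=o(1)\,\tau_k(x),\qquad x\ge y.
\end{equation}

By (i), Bernstein's inequality and the maximum principle, we have $|\partial_tF_{k-1}(e^t\zeta)|\le C_0\sum_{j<k}\beta_j(x)$ for $t\le x$ and $\zeta\in\Sp$. Hence, for $x\ge y$,
\begin{equation}\label{eq:slow}
|F_{k-1}(e^x\zeta)-F_{k-1}(e^t\zeta)|=o(1)\,\tau_k(x),\qquad2p_{k-1}-x\le t\le x.
\end{equation}
Similarly, $S_{k-1}(y)-S_{k-1}(p_{k-1})\le h\sum_{j<k}\beta_j(y)=o(1)\tau_k(y)$. Since $\tau_k(y)\le KS_{k-1}(y)$, assertion (iv) for $k-1$ now yields
\begin{equation}\label{eq:Ulow}
|U|\ge c_1S_{k-1}(y)/16\gtrsim S_k(y)\qquad\text{on }\Sp.
\end{equation}

Next, apply \eqref{eq:tang2} to each of the maps $z\mapsto G_j(e^yz)$, $j<k$. In $\calP(n_k,m)$ we get
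$$
\Lip U\lesssim\sum_{j<k}\tau_j(y)\sqrt{n_j/n_k}+h\sum_{j<k}\beta_j(y).
$$
At $y$ we have $\beta_j/\beta_k\le M^{j-k}$ for $j<k$, and so
$$
\tau_j\sqrt{n_j/n_k}=\sqrt{\tau_j\tau_k}\,\sqrt{\beta_j/\beta_k}\le M^{(j-k)/2}(\tau_j+\tau_k).
$$
Together with \eqref{eq:key}, this proves the first of the estimates
\begin{equation}\label{eq:Ulip}
\Lip U=o(1)\,T_k(y),\qquad\Lip\Pi_U=o(1).
\end{equation}
The second follows from the first by \eqref{eq:sine}, \eqref{eq:T} and \eqref{eq:Ulow}.

Thus Lemma~\ref{lem:poly} applies. Using also Lemma~\ref{lem:project} with $\chi=1$ when $k$ is not dominant, we obtain
\begin{equation}\label{eq:Q}
\|Q\|\le2,\qquad|\Pi_UQ|\ge c_1/2\quad\text{on }\Sp.
\end{equation}

\smallskip
\noindent\emph{Proof of (i) and (ii).}
These are clear in case (A). In case (B), the spectrum of $Q$ lies in $[n_k-\ell,n_k]\subset[n_k/2,n_k]$. Since $\ell h\le4d$, \eqref{eq:radial} gives (i), and also
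\begin{equation}\label{eq:GQ}
|G_k(e^x\zeta)-\tau_k(x)Q(\zeta)|\le C_0\ell\,|x-y|\,\tau_k(x),\qquad x\ge p_{k-1}.
\end{equation}
If $k$ is not dominant, (ii) follows from \eqref{eq:ell}, \eqref{eq:Q} and \eqref{eq:GQ}. If $k$ is dominant, then \eqref{eq:radial} and $\|H_v\|\le c_0/2$ give
\begin{equation}\label{eq:near}
|G_k-a_kP_k|\le c_0\tau_k/2,\qquad x\ge y.
\end{equation}

\smallskip
\noindent\emph{Proof of (iii).}
If $k$ is dominant and $x\ge p_k$, then $|G_k||F_{k-1}|\le2C_0^2\tau_kS_{k-1}\le\gamma\tau_k^2$.

Suppose that $k$ is not dominant, so that $y=p_k$. For $\zeta\in\Sp$, the function
$$
t\longmapsto t^{-n_k}\langle Q(t\zeta),U(\zeta/\bar t\,)\rangle
$$
is a polynomial in $1/t$. By Lemma~\ref{lem:project} and \eqref{eq:Ulip}, it is $o(1)T_k(y)$ for $|t|=1$, and hence for $|t|\ge1$. Taking $t=e^{x-y}$ with $x\ge y$, we get
$$
|\langle G_k(e^x\zeta),F_{k-1}(e^{2y-x}\zeta)\rangle|=o(1)\,\tau_k(x)T_k(y).
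$$
By (i) and \eqref{eq:slow}, replacing $e^{2y-x}$ by $e^x$ changes the left side by $o(1)\tau_k(x)^2$. This proves (iii).

\smallskip
\noindent\emph{Proof of (iv).}
For $x\ge p_k$, (iii) and \eqref{eq:T} give
\begin{equation}\label{eq:pyth}
\Big||F_k|^2-\sum_{j\le k}|G_j|^2\Big|\le4\gamma S_k^2=\frac{c_1^2}{32}S_k^2.
\end{equation}
With (i), this proves the upper bound.

Now let $x=p_k$. By (ii), we have $|G_j|\ge c_1\tau_j/4$ for $j\le k$, except possibly when $j$ is nondominant and $p_k>p_j+1/n_j$. For such an exceptional $j$, we have $j<k$ and $R:=n_{j+1}/n_j\ge M$. Therefore
$$
\frac{\tau_j(p_k)}{\tau_{j+1}(p_k)}=RM^2e^{-(n_{j+1}-n_j)(p_k-p_j)}\le R^3e^{1-R}\le\frac12.
$$
So the exceptional indices contribute at most $S_k^2/4$ to $S_k^2$. Hence $\sum_{j\le k}|G_j|^2\ge3c_1^2S_k^2/64$, and \eqref{eq:pyth} gives the lower bound.

\smallskip
\noindent\emph{Proof of (v).}
For $k=1$ we have $|F_1|\ge c_0S_1$. Let $k\ge2$ be in case (A), and let $x\ge p_{k-1}$. By \eqref{eq:indep}, by (ii) for $k-1$, and since $|F_{k-2}|\le2C_0\tau_{k-1}/K$,
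$$
|F_k|\ge c_0(\tau_{k-1}+\tau_k)-\frac{c_0}2\tau_{k-1}-\frac{c_0}4\tau_{k-1}\gtrsim S_k.
$$

In case (B), first let $p_{k-1}\le x\le y$. Then $(y-x)\tau_k(x)\le\tau_k(y)/n_k$. So \eqref{eq:ell}, \eqref{eq:slow} and \eqref{eq:GQ} give
$$
|F_k(e^x\zeta)-U(\zeta)-\tau_k(x)Q(\zeta)|=o(1)\,\tau_k(y).
$$
By \eqref{eq:sine} and \eqref{eq:Q}, we have $|U+\tau_k(x)Q|\ge c_1|U|/4$ on $\Sp$. With \eqref{eq:Ulow}, this shows that $|F_k|\gtrsim S_k(y)\ge S_k(x)$.

Finally, let $y<x\le p_k$. Then $k$ is dominant and $\tau_k\ge KS_{k-1}$. By \eqref{eq:near} and (iv) for $k-1$,
$$
|F_k|\ge\frac{c_0}2\tau_k-\frac{2C_0}K\tau_k\ge\frac{c_0}4\tau_k\gtrsim S_k.
$$
This completes the induction.
\end{proof}

\subsection{Step III: Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Fix $M$ so large that Proposition~\ref{prop:main} holds and $2C_0\eps\le c_2/2$. Let $j\ge2$ and $x\le p_{j-1}$. Since $G_j$ vanishes to order at least $n_{j-1}$ at the origin, Proposition~\ref{prop:main}(i) and the Schwarz lemma give
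\begin{equation}\label{eq:tail}
n_j|G_j|\le C_0\beta_j(p_{j-1})\,e^{n_{j-1}(x-p_{j-1})}=C_0\eps\beta_{j-1}(x).
\end{equation}
For $x\ge p_{j-1}$ we have $n_j|G_j|\le C_0\beta_j$. Hence $F:=\sum_jG_j$ converges locally uniformly on $\B$. By Lemmas~\ref{lem:bern} and~\ref{lem:thin},
$$
|\nabla F|\lesssim\sum_jn_j\max_{|z|=e^x}|G_j(z)|\lesssim\sum_j\beta_j(x)\lesssim w(e^x),\qquad-1\le x<0.
$$
So the components of $F$ belong to $\calB_w$.

Let $p_{k-1}\le x\le p_k$. By \eqref{eq:tail} and \eqref{eq:sep},
$$
|F-F_k|\le\frac{C_0\eps}{n_k}\sum_{j\ge k}\beta_j\le2C_0\eps\tau_k\le\frac{c_2}2S_k.
$$
By Proposition~\ref{prop:main}, $c_2S_k\le|F_k|\le|F_{k-1}|+|G_k|\le3C_0S_k$. Thus $|F|\simeq S_k\simeq S$, and Lemma~\ref{lem:thin} gives $|F(z)|\simeq W(|z|)$ for $|z|\ge1/e$.

As in the proof of Theorem~\ref{thmC}, subtracting a small vector $b\notin F(\B)$ extends this estimate to all of $\B$. The components of $F-b$ are the required functions.
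\end{proof}

\end{document}
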